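\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Explicit $\Lambda(p)$-sets that are not Rosenthal sets]
{On explicit sets of integers that are $\Lambda(p)$ for all $p$ and fail the Rosenthal property}
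\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A46; Secondary: 11D61, 11K06, 42A55}
\keywords{$\Lambda(p)$-set, Rosenthal set, polynomial-exponential equation}

\begin{abstract}
Let $E$ be a set of integers. One calls $E$ a Rosenthal set if every bounded function on the circle with spectrum in $E$ is continuous. Random constructions show that a set can be $\Lambda(p)$ for all $p$ without being a Rosenthal set, and in 1999 Neuwirth recorded the problem of finding a natural example. We prove that $\{2^m+3^n+mn : m,n\ge0\}$ is one. The same holds for the set of values of $a_1^{n_1}+\cdots+a_s^{n_s}+P(n_1,\ldots,n_s)$ whenever some monomial of the polynomial $P$ involves two different variables. We also give a formula for a uniformly distributed set of integers that is $\Lambda(p)$ for all $p$, is $p$-Sidon for all $p>1$, and is a set of uniform convergence.
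\end{abstract}

\maketitle

\section{$\Lambda(p)$-Sets and the Rosenthal Property}

A classical theorem of Sidon says that a bounded function on $\TT=\RR/\ZZ$ whose spectrum lies in a lacunary sequence, such as the powers of $2$, has an absolutely convergent Fourier series. Sets of integers with this property are called \emph{Sidon sets}. For $E\subset\ZZ$, write $C_E$ and $L^\infty_E$ for the subspaces of $C(\TT)$ and $L^\infty(\TT)$ formed by the functions whose Fourier coefficients vanish off $E$, and let $e(x)=e^{2\pi ix}$.

Two consequences of the Sidon property have been studied in their own right. The first, due to Rudin~\cite{Rudin}, is that a Sidon set $E$ is a \emph{$\Lambda(p)$-set} for all $2<p<\infty$, i.e.,
\[
  \|f\|_p\le C(p,E)\,\|f\|_2\qquad\text{for all $f\in C_E$.}
\]
The second is that $L^\infty_E=C_E$. A set satisfying this equality is called a \emph{Rosenthal set}.

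Neither consequence implies the other. Rosenthal~\cite{Rosenthal} wrote down Rosenthal sets that contain arbitrarily long arithmetic progressions, and so are not $\Lambda(p)$. In the other direction, Li~\cite{Li} and Neuwirth~\cite{Neuwirth} showed that suitable random sets are $\Lambda(p)$ for all $p$ and are not Rosenthal sets. Their method does not identify any particular set, and the following question is left open in the introduction to~\cite{Neuwirth}.

\begin{question}\label{question:natural}
Is there a ``natural'' set of integers that is $\Lambda(p)$ for all $p$ and is not a Rosenthal set?
\end{question}

The word natural has no formal meaning, and we take it to ask for a set given by a short formula with no auxiliary choices. The difficulty is that the usual way to disprove the Rosenthal property is to find cancellation in the sums $\sum e(\lambda x)$, taken over $\lambda\in E$, at \emph{every} irrational $x$. Polynomial sequences have this cancellation, but they are too dense to be $\Lambda(p)$ for all $p$. Sparse sets such as $\{2^m+2^n\}$ and $\{2^m3^n\}$ are $\Lambda(p)$ for all $p$, but for them the cancellation fails at uncountably many $x$.

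Our main result answers Question~\ref{question:natural} by adding a sequence of the first kind to one of the second. Let $\NN=\{0,1,2,\ldots\}$. We call a polynomial \emph{mixed} if one of its monomials involves at least two different variables.

\begin{theorem}\label{theorem:main}
Let $s\ge2$, let $a_1,\ldots,a_s\ge2$ be integers, and let $P\in\ZZ[X_1,\ldots,X_s]$ be mixed. Then the set
\begin{equation}\label{eqn:E}
  E=\bigl\{a_1^{n_1}+\cdots+a_s^{n_s}+P(n_1,\ldots,n_s) : n_1,\ldots,n_s\in\NN\bigr\}
\end{equation}
is $\Lambda(p)$ for all $p$ and is not a Rosenthal set. In particular, this is true of
\[
  \{2^m+3^n+mn : m,n\in\NN\}.
\]
\end{theorem}

A set $E=\{\lambda_1<\lambda_2<\cdots\}$ is \emph{uniformly distributed}, in the sense of Hartman, if
\[
  \lim_{N\to\infty}\frac1N\sum_{k=1}^N e(\lambda_kx)=0
  \qquad\text{for every nonzero $x\in\TT$.}
\]
Such a set is dense in the Bohr compactification of $\ZZ$. In Section~\ref{section:distribution} we show that many of the sets~\eqref{eqn:E} have this stronger property.

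\begin{corollary}\label{cor:main}
In Theorem~$\ref{theorem:main}$, assume further that $a_1,\ldots,a_s$ are pairwise multiplicatively independent and that $P(X+\bfv)=P(X)+1$ for some $\bfv\in\ZZ^s$. Then $E$ is uniformly distributed. In particular, this is true of $\{2^m+3^n+(m+n)^2+n : m,n\in\NN\}$.
\end{corollary}

The random sets of Li, Queff\'elec, and Rodr\'{\i}guez-Piazza~\cite{LQR} come much closer to being Sidon sets. They are \emph{$p$-Sidon} for all $p>1$, i.e., every $f\in C_E$ has Fourier coefficients in $\ell^p$. They are also \emph{sets of uniform convergence}, i.e., every $f\in C_E$ has a uniformly convergent Fourier series. In Section~\ref{section:nearlysidon} we obtain these properties too from a formula.

\begin{theorem}\label{theorem:cube}
Let $w(u,j)$ be the number of ones among the binary digits of $u$ in positions $0,\ldots,j-1$, and let
\[
  F=\bigl\{4^{u+2^j}+4^u+w(u,j) :
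  \text{$u,j\in\NN$, $u>2^j$, and $u$ has digit $0$ in position $j$}\bigr\}.
\]
Then $F$ is $\Lambda(p)$ for all $p$, is $p$-Sidon for all $p>1$, and is a set of uniform convergence. It is uniformly distributed, and it is not a Rosenthal set.
\end{theorem}

Here is an outline of the proof of Theorem~\ref{theorem:main}. Each half of the argument ignores one half of the formula~\eqref{eqn:E}. Writing an integer $t$ as a sum of $h$ elements of $E$ amounts to solving a polynomial-exponential equation, in which $t$ and $P$ affect only a single polynomial coefficient. A theorem of Schlickewei and Schmidt~\cite{SS} bounds the number of non-degenerate solutions in terms that involve only the degree of this coefficient, and positivity shows that no solution is degenerate. This gives the $\Lambda(p)$ property. In an exponential sum over $E$, on the other hand, each power $a_i^{n_i}$ depends on a single variable, so two applications of the Cauchy--Schwarz inequality remove all of the powers. The mixed part of $P$ survives, and we are left with an ordinary Weyl sum. The resulting functions in $C_E$ are concentrated near finite sets, and a sum of suitable translates of them is bounded and discontinuous.

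\section{Related Work on Thin Sets That Fail the Rosenthal Property}

Lust-Piquard~\cite{LP} showed that cancellation in exponential sums forces $C_E$ to contain a copy of $c_0$, and she deduced that the squares and the primes are not Rosenthal sets. Proposition~\ref{prop:peak} below is a variant of her criterion, and we prove it in the form that we need.

Li~\cite{Li} combined this criterion with a random construction of Katznelson~\cite{Katznelson}. Neuwirth~\cite{Neuwirth} carried out the random selection inside a given polynomial sequence and inside the primes. The thinner examples of~\cite{LQR} also come from independent random choices. In all of these papers the cancellation is supplied by a probabilistic inequality.

Our results give more than theirs in that the sets are written down, and we know of no earlier explicit set shown to have the properties in Theorem~\ref{theorem:main}. They give less in that we cannot place our sets inside a prescribed sequence. In particular, we do not answer the more general question, also stated in~\cite{Neuwirth}, of whether every set that is not a Rosenthal set has a subset that is $\Lambda(p)$ for all $p$ and is still not a Rosenthal set.

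The nearest deterministic result is due to Kunen and Rudin~\cite{KR}, who used difference sets of lacunary sequences to build an explicit set that is $\Lambda(p)$ for all $p$ and is dense in the Bohr compactification. Corollary~\ref{cor:main} strengthens density to uniform distribution. We also mention the work of Fan, Queff\'elec, and Queff\'elec~\cite{FQQ} on the set $\{2^m3^n\}$. That set is $\Lambda(p)$ for all $p$ by a theorem of Gundy and Varopoulos. They show that it is not uniformly distributed, whereas a random set of the same density is. The example in Corollary~\ref{cor:main} has both properties, and its counting function has the same order of growth, namely $(\log X)^2$.

The two devices that we use to find cancellation are well known in other contexts. Removing arbitrary one-variable factors by the Cauchy--Schwarz inequality is the basis of Vinogradov's treatment of bilinear sums. The weight $w(u,j)$ is the one in the Jordan--Wigner transformation, and the signs $(-1)^{w(u,j)}$ form Huang's signing of the hypercube~\cite{Huang}. We need a norm estimate with $-1$ replaced by an arbitrary point $\zeta\ne1$ of the unit circle.

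\section{Bounded Representations and Peaking Sequences}

In this section we set up one criterion for each of the two conclusions of Theorem~\ref{theorem:main}. We write $\avg$ for the average over a finite set.

\begin{definition}
For $E\subset\ZZ$ and $h\ge1$, let
\[
  r_h(E)=\sup_{t\in\ZZ}\#\bigl\{(\lambda_1,\ldots,\lambda_h)\in E^h : \lambda_1+\cdots+\lambda_h=t\bigr\}.
\]
We say that $E$ has \emph{bounded representations} if $r_h(E)$ is finite for every $h$.
\end{definition}

\begin{remark}\label{remark:rudin}
As Rudin~\cite{Rudin} observed, a set with bounded representations is $\Lambda(p)$ for all $p$. Indeed, if $f=\sum_{\lambda\in E}c_\lambda e(\lambda x)$ is a trigonometric polynomial, then Parseval's formula and the Cauchy--Schwarz inequality give
\[
  \|f\|_{2h}^{2h}
  =\sum_t\Bigl|\sum_{\lambda_1+\cdots+\lambda_h=t}c_{\lambda_1}\cdots c_{\lambda_h}\Bigr|^2
  \le r_h(E)\,\|f\|_2^{2h}.
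\]
\end{remark}

\begin{definition}
A sequence $g_1,g_2,\ldots$ in $C(\TT)$ is a \emph{peaking sequence} if $g_N(0)=\|g_N\|_\infty=1$ for all $N$, and if for every $\eps>0$ there is a finite set $R_\eps\subset\TT$ such that for every open set $U\supset R_\eps$ we have
\[
  \sup_{x\notin U}|g_N(x)|\le\eps\qquad\text{for all sufficiently large $N$.}
\]
\end{definition}

\begin{proposition}\label{prop:peak}
If $C_E$ contains a peaking sequence, then $C_E$ contains an isomorphic copy of $c_0$ and $L^\infty_E$ contains an isomorphic copy of $\ell^\infty$. In particular, $E$ is not a Rosenthal set.
\end{proposition}

\begin{proof}
For $j\ge1$ let $\eps_j=2^{-j-4}$. Choose an open neighborhood $U_j$ of the finite set $R_{\eps_j}\cup\{0\}$ so small that the difference set $U_j-U_j$ has measure at most $2^{-j-1}$. These measures add up to less than $1$, so we can choose $\theta_1,\theta_2,\ldots\in\TT$ successively with $\theta_j\notin\theta_i+U_i-U_i$ for all $i<j$. Setting $V_j=\theta_j+U_j$, we then have
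\begin{equation}\label{eqn:disjoint}
  (\theta_j+U_i)\cap V_i=\emptyset\qquad\text{for all $i<j$.}
\end{equation}
Next choose $N_j$ so that $|g_{N_j}|\le\eps_i$ off $U_i$ for each $i\le j$, and let $f_j(x)=g_{N_j}(x-\theta_j)$. Then $f_j\in C_E$, and by~\eqref{eqn:disjoint},
\begin{equation}\label{eqn:small}
  |f_j|\le\eps_j\ \text{ off $V_j$,}
  \qquad
  |f_j|\le\eps_i\ \text{ on $V_i$ for all $i<j$.}
\end{equation}

Fix $x\in\TT$, and let $j_1<j_2<\cdots$ be the indices $j$, if there are any, for which $x\in V_j$. By~\eqref{eqn:small} we have $|f_{j_{k+1}}(x)|\le\eps_{j_k}$, and $|f_j(x)|\le\eps_j$ for every $j$ that is not in the list. Hence
\begin{equation}\label{eqn:tail}
  \sum_{j\ne j_1}|f_j(x)|\le2\sum_{j\ge1}\eps_j=\frac18,
\end{equation}
where no term is omitted if the list is empty. So for $c=(c_j)\in\ell^\infty$, the series $f_c=\sum c_jf_j$ converges at every point, with partial sums bounded by $\frac98\|c\|_\infty$. Dominated convergence shows that $f_c\in L^\infty_E$.

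For a lower bound, fix $j$ and consider the points $x$ such that $|f_j(x)|>\frac34$ and $x-\theta_j\in U_1\cap\cdots\cap U_j$. They form an open neighborhood of $\theta_j$, on which $j_1=j$ by~\eqref{eqn:disjoint}. On this neighborhood~\eqref{eqn:tail} gives $|f_c|\ge\frac34|c_j|-\frac18\|c\|_\infty$. Therefore
\[
  \tfrac58\|c\|_\infty\le\|f_c\|_{L^\infty}\le\tfrac98\|c\|_\infty.
\]
Thus $c\mapsto f_c$ embeds $\ell^\infty$ in $L^\infty_E$. It sends finitely supported sequences into $C_E$, so it also embeds $c_0$ in $C_E$. Since $C_E$ is separable and $\ell^\infty$ is not, we have $L^\infty_E\ne C_E$.
\end{proof}

\begin{example}
For the set $\{2^m+3^n+mn\}$, we will see that the averages
\[
  g_N(x)=\avg_{0\le m,n<N}e(2^mx)\,e(3^nx)\,e(mnx)
\]
form a peaking sequence. Applying the Cauchy--Schwarz inequality in $m$ and summing a geometric series gives
\[
  |g_N(x)|^2\le\frac1{N^2}\sum_{|k|<N}\min\Bigl\{N,\frac1{2\|kx\|}\Bigr\},
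\]
where $\|\cdot\|$ is the distance to the nearest integer. The powers of $2$ and $3$ have disappeared, and the right-hand side tends to $0$ for every irrational $x$. On the other hand, $g_N(\frac12)\to-\frac12$. This is why the definition allows exceptional points other than $0$.
\end{example}

\section{Failure of the Rosenthal Property for Polynomial-Exponential Sets}

In this section and the next, we keep the notation of Theorem~\ref{theorem:main} and write
\[
  \lambda(\bfn)=a_1^{n_1}+\cdots+a_s^{n_s}+P(\bfn)\qquad\text{for $\bfn\in\NN^s$.}
\]

\begin{definition}
A \emph{box} is a product of finite nonempty intervals of integers, and its \emph{width} is the least of their cardinalities. For a box $B\subset\NN^s$ we let
\[
  g_B(x)=\avg_{\bfn\in B}e\bigl(\lambda(\bfn)x\bigr),
\]
so $g_B\in C_E$ and $g_B(0)=\|g_B\|_\infty=1$.
\end{definition}

In view of Remark~\ref{remark:rudin} and Proposition~\ref{prop:peak}, Theorem~\ref{theorem:main} follows from the next, more precise, statement.

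\begin{theorem}\label{theorem:precise}
Let $E$ be the set~\eqref{eqn:E}, with $P$ mixed.
\begin{enumerate}
\item[\textup{(a)}] For every $h\ge1$, the quantity $r_h(E)$ is bounded by a constant that depends only on $h$, $s$, and $\deg P$.
\item[\textup{(b)}] If $B_1,B_2,\ldots\subset\NN^s$ are boxes whose widths tend to infinity, then $g_{B_1},g_{B_2},\ldots$ is a peaking sequence, and the sets $R_\eps$ may be chosen in $\QQ/\ZZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) rests on a uniform bound for equations of the form
\begin{equation}\label{eqn:polyexp}
  \sum_{\ell=1}^kP_\ell(\bfy)\,\boldsymbol\alpha_\ell^{\bfy}=0,\qquad\bfy\in\ZZ^r.
\end{equation}
Here the $P_\ell$ are nonzero polynomials with rational coefficients, $\boldsymbol\alpha_\ell\in(\QQ^*)^r$, and $\boldsymbol\alpha^{\bfy}=\alpha_1^{y_1}\cdots\alpha_r^{y_r}$. Let $\calP$ be a partition of $\{1,\ldots,k\}$. A solution is \emph{$\calP$-non-degenerate} if the subsum over each block of $\calP$ vanishes, while no subsum over a nonempty proper subset of a block vanishes. Every solution is $\calP$-non-degenerate for at least one $\calP$. Let
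\[
  G(\calP)=\bigl\{\bfz\in\ZZ^r :
  \text{$\boldsymbol\alpha_\ell^{\bfz}=\boldsymbol\alpha_{\ell'}^{\bfz}$ whenever $\ell$ and $\ell'$ lie in the same block}\bigr\}.
\]

\begin{theorem}[Schlickewei--Schmidt]\label{theorem:SS}
If $G(\calP)=\{\mathbf0\}$, then the number of $\calP$-non-degenerate solutions of~\eqref{eqn:polyexp} is bounded by a constant that depends only on $r$, $k$, and the total degrees of $P_1,\ldots,P_k$.
\end{theorem}

\begin{proof}
This is~\cite[Theorem~1]{SS} for the field $\QQ$. The constant given there is explicit.
\end{proof}

Fix $t\in\ZZ$. To prove (a), it is enough to bound the number of $h$-tuples $(\bfn_1,\ldots,\bfn_h)$ of points of $\NN^s$ with $\lambda(\bfn_1)+\cdots+\lambda(\bfn_h)=t$. Written out, this is the equation
\begin{equation}\label{eqn:representation}
  \sum_{j=1}^h\sum_{i=1}^sa_i^{n_{ji}}+\Bigl(\sum_{j=1}^hP(\bfn_j)-t\Bigr)=0.
\end{equation}
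It has the form~\eqref{eqn:polyexp} with $r=hs$ and $k=hs+1$, where the expression in parentheses counts as one term, with $\boldsymbol\alpha=(1,\ldots,1)$.

If a nonempty proper subsum vanished at a solution of~\eqref{eqn:representation}, then so would the complementary subsum. One of the two omits the last term, and is therefore a sum of positive numbers, which is a contradiction. So every solution is non-degenerate for the partition $\calP$ with a single block. An element $\bfz\in G(\calP)$ satisfies $a_i^{z_{ji}}=1$ for all $i$ and $j$, so $G(\calP)=\{\mathbf0\}$. Theorem~\ref{theorem:SS} now gives a bound that depends only on $h$, $s$, and $\deg P$. This proves (a).

For (b) we need Weyl's estimate in a form that is uniform in the lower order coefficients. For integers $d,T\ge1$ and $\alpha\in\TT$, let
\[
  W_{d,T}(\alpha)=\sup_Q\Bigl|\avg_{1\le t\le T}e\bigl(\alpha t^d+Q(t)\bigr)\Bigr|,
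\]
where $Q$ ranges over the real polynomials of degree less than $d$.

\begin{lemma}\label{lemma:weyl}
For every $d\ge1$ and $\eps>0$ there is a finite set $R\subset\QQ/\ZZ$ such that
\[
  \limsup_{T\to\infty}\,\sup_{\alpha\in K}W_{d,T}(\alpha)\le\eps
  \qquad\text{for every compact $K\subset\TT\smallsetminus R$.}
\]
\end{lemma}

\begin{proof}
For $d=1$ the sum is geometric, and we may take $R=\{0\}$. Let $d\ge2$ and $H\ge2$. Replacing $t$ by $t+h$, averaging over $1\le h\le H$, and applying the Cauchy--Schwarz inequality gives van der Corput's inequality
\[
  W_{d,T}(\alpha)^2\le\frac1H+\max_{1\le h<H}W_{d-1,T}(dh\alpha)+O\Bigl(\frac HT\Bigr),
\]
with an absolute implied constant. Take $H\ge2/\eps^2$, and by induction let $R'$ be a set that works for $d-1$ and $\eps^2/2$. Then we may take for $R$ the finite set of $\alpha$ such that $dh\alpha\in R'$ for some $1\le h<H$.
\end{proof}

We now bring in the assumption that $P$ is mixed. After renumbering the variables, it says that $\partial^2P/\partial X_1\partial X_2\ne0$. Write $\bfn=(m,n,\bfz)$ with $\bfz\in\NN^{s-2}$, and define a polynomial in $s+2$ variables by
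\[
  D(m,m',n,n',\bfz)=P(m,n,\bfz)-P(m',n,\bfz)-P(m,n',\bfz)+P(m',n',\bfz).
\]
It has integer coefficients, and it is not constant, since $\partial^2D/\partial m\,\partial n\ne0$. To a box $B=I_1\times I_2\times J$ we attach the box $B'=I_1\times I_1\times I_2\times I_2\times J$, which has the same width.

\begin{lemma}\label{lemma:box}
For every box $B\subset\NN^s$ and every $x\in\TT$,
\[
  |g_B(x)|^4\le\avg_{\bfy\in B'}e\bigl(D(\bfy)x\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\bfz$, and let $\phi(m,n)=e\bigl(\lambda(m,n,\bfz)x\bigr)$. Applying the Cauchy--Schwarz inequality first in $m$ and then in $(n,n')$, we find that
\begin{align*}
  \Bigl|\avg_{m,n}\phi(m,n)\Bigr|^4
  &\le\Bigl(\avg_{n,n'}\avg_m\phi(m,n)\overline{\phi(m,n')}\Bigr)^2\\
  &\le\avg_{m,m',n,n'}\phi(m,n)\overline{\phi(m',n)}\,\overline{\phi(m,n')}\phi(m',n').
\end{align*}
In the last product each power $a_i^{n_i}$ occurs equally often with each sign, so the product equals $e\bigl(D(m,m',n,n',\bfz)x\bigr)$. Now average over $\bfz$ and use Jensen's inequality.
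\end{proof}

We can now finish the proof of (b). Let $d=\deg D$, and choose $\mathbf u\in\ZZ^{s+2}$ at which the leading homogeneous part of $D$ takes a nonzero value $c\in\ZZ$. For every $\bfy$, the polynomial $t\mapsto D(\bfy+t\mathbf u)$ has leading term $ct^d$. Suppose that $B$ has width $N$. For $1\le t\le T$, translating $B'$ by $t\mathbf u$ changes the average in Lemma~\ref{lemma:box} by $O(T/N)$, where the implied constant depends only on $\mathbf u$. Averaging over $t$, we obtain
\begin{equation}\label{eqn:key}
  |g_B(x)|^4\le W_{d,T}(cx)+O(T/N)\qquad\text{for all $x\in\TT$ and all $T\ge1$.}
\end{equation}

Given $\eps>0$, let $R$ be the set provided by Lemma~\ref{lemma:weyl} for $d$ and $\eps^4/3$, and let $R_\eps=\{x\in\TT : cx\in R\}$. This is a finite subset of $\QQ/\ZZ$. If $U\supset R_\eps$ is open, then $\{cx : x\notin U\}$ is compact and disjoint from $R$. So we can fix $T$ such that $W_{d,T}(cx)\le\eps^4/2$ for all $x\notin U$. Then~\eqref{eqn:key} shows that $|g_B|\le\eps$ off $U$ as soon as the width of $B$ is large enough. This proves (b), and with it Theorems~\ref{theorem:precise} and~\ref{theorem:main}.
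\end{proof}

\begin{remark}
The boxes in Theorem~\ref{theorem:precise}(b) may be placed anywhere. So Theorem~\ref{theorem:main} remains true if $\bfn$ is restricted to any subset of $\NN^s$ that contains boxes of arbitrarily large width.
\end{remark}

\section{The distribution of the set $E$}\label{section:distribution}

To prove Corollary~\ref{cor:main}, we have to treat rational points $x$, and we have to pass from averages over boxes to averages over initial segments of $E$. The second step uses Theorem~\ref{theorem:SS} again, this time with arbitrary partitions.

\begin{lemma}\label{lemma:collisions}
Suppose that $a_1,\ldots,a_s$ are pairwise multiplicatively independent. Then for $M\ge1$, the number of pairs of distinct points $\bfn,\bfn'\in\NN^s\cap[0,M]^s$ with $\lambda(\bfn)=\lambda(\bfn')$ is $O(M^{s-1})$.
\end{lemma}

\begin{proof}
Fix the nonempty set $I=\{i : n_i\ne n_i'\}$ and the common values $n_i=n_i'$ for $i\notin I$. There are $O(M^{s-1})$ ways to do this. The remaining variables satisfy
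\[
  \sum_{i\in I}a_i^{n_i}-\sum_{i\in I}a_i^{n_i'}+\bigl(P(\bfn)-P(\bfn')\bigr)=0.
\]
This has the form~\eqref{eqn:polyexp}, where the last term is omitted if it vanishes identically.

Suppose that a solution with $n_i\ne n_i'$ for all $i\in I$ is $\calP$-non-degenerate. Consider one of the variables, and let $a_i$ be the base of the power in which it occurs. The block containing that power has sum zero, so it is not a subset of the two terms $a_i^{n_i}$ and $-a_i^{n_i'}$. Hence it contains the polynomial term or a power with base $a_j$ for some $j\ne i$. The corresponding coordinate $z$ of an element of $G(\calP)$ therefore satisfies $a_i^z=1$ or $a_i^z=a_j^{z'}$ with $z'\in\ZZ$, and in both cases $z=0$. Thus $G(\calP)=\{\mathbf0\}$. Summing the bounds of Theorem~\ref{theorem:SS} over these partitions, we get $O(1)$ solutions, uniformly in the values that were fixed.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
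We first show that for every nonzero $x\in\TT$,
\begin{equation}\label{eqn:boxlimit}
  g_B(x)\longrightarrow0\quad\text{as the width of $B$ tends to infinity.}
\end{equation}
For irrational $x$ this follows from Theorem~\ref{theorem:precise}(b). Let $x=b/q$ in lowest terms with $q\ge2$, and let $\varphi$ be Euler's function. For $n\ge q$, the residue of $a_i^n$ modulo $q$ depends only on $n$ modulo $\varphi(q)$. So if all of the coordinates of $\bfn$ are large enough in terms of $q$ and $\bfv$, then
\[
  \lambda\bigl(\bfn+\varphi(q)\bfv\bigr)\equiv\lambda(\bfn)+\varphi(q)\pmod q.
\]
It follows that $\bigl(1-e(b\varphi(q)/q)\bigr)g_B(x)\to0$. The first factor is nonzero because $0<\varphi(q)<q$, and~\eqref{eqn:boxlimit} follows.

For all but finitely many $\bfn\in\NN^s$ we have
\[
  \tfrac12\max_ia_i^{n_i}\le\lambda(\bfn)\le2s\max_ia_i^{n_i}.
\]
Hence the set $\{\bfn : \lambda(\bfn)\le X\}$ lies in a cube of side $O(\log X)$, and it differs in $O\bigl((\log X)^{s-1}\bigr)$ points from the box
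\[
  B(X)=\{\bfn\in\NN^s : \text{$a_i^{n_i}\le X$ for all $i$}\}.
\]
Together with Lemma~\ref{lemma:collisions}, this gives
\[
  \sum_{\lambda\in E,\ \lambda\le X}e(\lambda x)
  =\#B(X)\cdot g_{B(X)}(x)+O\bigl((\log X)^{s-1}\bigr)
\]
for all $x\in\TT$, including $x=0$. Since $\#B(X)\asymp(\log X)^s$, the uniform distribution of $E$ follows from~\eqref{eqn:boxlimit}. For the example $P(m,n)=(m+n)^2+n$, we take $\bfv=(-1,1)$.
\end{proof}

\section{An example that is nearly a Sidon set}\label{section:nearlysidon}

We turn to the set $F$ of Theorem~\ref{theorem:cube}. The elements of $\{2^m+3^n+mn\}$ are indexed by the edges of a complete bipartite graph. Those of $F$ are indexed by the edges of a sequence of hypercubes, which are much sparser.

\begin{definition}
An \emph{edge} is a pair $(u,j)$ as in Theorem~\ref{theorem:cube}. Its \emph{bottom} is $u$, its \emph{top} is $v=u+2^j$, its \emph{direction} is $j$, and its \emph{value} is $4^v+4^u+w(u,j)$. Its \emph{level} is the integer $k\ge1$ such that $2^k\le u<v<2^{k+1}$.
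\end{definition}

Since $w(u,j)\le j<k<u$, we have
\begin{equation}\label{eqn:sizes}
  4^u\le4^u+w(u,j)<\tfrac32\cdot4^u
  \qquad\text{and}\qquad
  4^v<4^v+4^u+w(u,j)<\tfrac32\cdot4^v.
\end{equation}
So the value of an edge determines its top and then its bottom, and we may identify $F$ with the set of edges. The number of edges with top $v\ge1$ is one less than the number of ones in the binary expansion of $v$. Hence the number of edges with top at most $V$ is $\asymp V\log V$.

The next lemma takes the place of Lemma~\ref{lemma:box}. For $|\zeta|=1$, let $A_r(\zeta)$ be the following matrix, with rows and columns indexed by $\{0,\ldots,2^r-1\}$. Its entry in position $(u+2^j,u)$ is $\zeta^{w(u,j)}$ whenever $0\le j<r$ and $u$ has digit $0$ in position $j$, and all of its other entries are $0$.

\begin{lemma}\label{lemma:norm}
If $r=3^i$, then the operator norm of $A_r(\zeta)$ satisfies
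\[
  \|A_r(\zeta)\|\le r\Bigl(1-\frac{|1-\zeta|^2}{216}\Bigr)^i.
\]
\end{lemma}

\begin{proof}
Write $A=A_r(\zeta)$, and let $K$ be the diagonal unitary matrix with entries $\zeta^{w(u,r)}$. The adjoint $A^*$ removes a one from the binary expansion, so $A^*K=\zeta KA^*$. Dividing $3r$ digits into three groups, with the lowest group first, we have $A_{3r}(\zeta)=\|A\|(W_1+W_2+W_3)$, where
\[
  W_1=\frac{A\otimes I\otimes I}{\|A\|},\qquad
  W_2=\frac{K\otimes A\otimes I}{\|A\|},\qquad
  W_3=\frac{K\otimes K\otimes A}{\|A\|}.
\]
These matrices have norm $1$, and
\begin{equation}\label{eqn:commute}
  W_1W_2^*W_3=\frac{A\otimes A^*K\otimes A}{\|A\|^3}
  =\zeta\,\frac{A\otimes KA^*\otimes A}{\|A\|^3}=\zeta\,W_3W_2^*W_1.
\end{equation}

Let $\|W_1+W_2+W_3\|=3-\delta$, and choose unit vectors $\xi,\eta$ with $\sum_\ell\langle W_\ell\xi,\eta\rangle=3-\delta$. Each term has real part at least $1-\delta$, so
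\[
  \|W_\ell\xi-\eta\|\le\sqrt{2\delta}
  \quad\text{and}\quad
  \|W_\ell^*\eta-\xi\|\le\sqrt{2\delta}
  \qquad\text{for $\ell=1,2,3$.}
\]
Hence $W_1W_2^*W_3\xi$ and $W_3W_2^*W_1\xi$ both lie within $3\sqrt{2\delta}$ of $\eta$. By~\eqref{eqn:commute}, this forces $|1-\zeta|\le6\sqrt{2\delta}$. Thus
\[
  \|A_{3r}(\zeta)\|\le\Bigl(3-\frac{|1-\zeta|^2}{72}\Bigr)\|A_r(\zeta)\|,
\]
and the lemma follows by induction from $\|A_1(\zeta)\|=1$.
\end{proof}

A set of integers is \emph{quasi-independent} if no nonempty sum of distinct elements, taken with signs $\pm1$, is zero.

\begin{lemma}\label{lemma:quasi}
Every subset of $F$ with $N\ge1$ elements contains a quasi-independent subset with at least $N/(2\log_2(2N))$ elements.
\end{lemma}

\begin{proof}
Among $n$ non-negative integers, at most $\frac12n\log_2n$ pairs differ in exactly one binary digit. This standard fact follows by induction. Indeed, splitting the set according to one digit into parts of sizes $n_0\ge n_1\ge1$ leaves at most $n_1$ such pairs between the parts, and $n_0\log_2n_0+n_1\log_2n_1+2n_1\le n\log_2n$.

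Our $N$ edges have at most $2N$ endpoints, so by this fact they have at least $2N/\log_2(2N)$ endpoints. Hence they have at least $N/\log_2(2N)$ distinct tops, or else that many distinct bottoms.

In the first case we keep one edge for each top. By~\eqref{eqn:sizes}, each of the resulting values exceeds the sum of the smaller ones, so they are quasi-independent.

In the second case we keep one edge for each bottom, and then we discard at most half of these so that all of the levels have the same parity. Consider a nonempty signed sum of the remaining values. Let $k$ be the highest level that occurs in it, let $u_0$ be the least bottom that occurs at level $k$, and put $y=2^k$. The powers of $4$ coming from level $k$ add up to an integer that is congruent to $\pm4^{u_0}$ modulo $4^{u_0+1}$, so its absolute value is at least $4^y$. At most $y$ edges of level $k$ occur, and their weights $w(u,j)$ contribute at most $yk\le y^2/2$. The other edges have level at most $k-2$. There are at most $y/2$ of them, and each has value less than $4^{y/2}$. Since
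\[
  \frac{y^2}2+\frac y2\cdot2^y\le y2^y<4^y,
\]
the signed sum is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:cube}$]
We check the properties in turn.

\emph{The $\Lambda(p)$ property.}
Suppose that $t$ is the sum of the values of $h$ edges. Split each value into the terms $4^v$ and $4^u+w(u,j)$, which we say have exponents $v$ and $u$. List the $2h$ terms in order of non-increasing exponent. There are at most $(2h)!$ possible orders, and we fix one. The top of an edge comes before its bottom, so the first $\ell$ exponents determine the first $\ell$ terms. They therefore determine the sum $\rho$ of the remaining terms. By~\eqref{eqn:sizes}, the next exponent $n$ satisfies $4^n\le\rho\le3h\cdot4^n$, which leaves at most $2+\log_4h$ choices. Hence $r_h(F)\le(2h)!\,(2+\log_4h)^{2h}$, and Remark~\ref{remark:rudin} applies.

\emph{The $p$-Sidon property.}
Let $1<p<2$. A theorem of Rodr\'{\i}guez-Piazza~\cite{RP}, also stated in~\cite{LQR}, identifies the so-called $p$-Rider sets with the sets in which every finite subset $S$ contains a quasi-independent subset of size at least $\delta(\#S)^{2/p-1}$, for some fixed $\delta>0$. Lef\`evre and Rodr\'{\i}guez-Piazza~\cite{LRP} proved that if $p<4/3$, then every $p$-Rider set is $q$-Sidon for all $q>p/(2-p)$. By Lemma~\ref{lemma:quasi}, the set $F$ is $p$-Rider for every $1<p<2$. Letting $p\to1$, we see that it is $q$-Sidon for every $q>1$.

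\emph{Uniform convergence.}
Trigonometric polynomials are dense in $C_F$, so it suffices to show that the partial sums of a trigonometric polynomial $f\in C_F$ are bounded by an absolute constant times $\|f\|_\infty$. Let $f_{\le v}$ be the part of $f$ that comes from edges with top at most $v$. By~\eqref{eqn:sizes}, it is the convolution of $f$ with the de la Vall\'ee Poussin kernel whose transform is $1$ on $[-2\cdot4^v,2\cdot4^v]$ and $0$ off $(-4^{v+1},4^{v+1})$. So $\|f_{\le v}\|_\infty\le3\|f\|_\infty$. The function $f_v=f_{\le v}-f_{\le v-1}$ therefore has norm at most $6\|f\|_\infty$. After we subtract $4^v$, its frequencies are numbers $4^u+w(u,j)$ with distinct $u$, so they form a lacunary sequence with ratio at least $8/3$. By Sidon's theorem, the absolute values of the coefficients of $f_v$ have sum $O(\|f\|_\infty)$. Every partial sum of $f$ consists of some $f_{\le v-1}$ together with some of the terms of $f_v$, which gives the required bound.

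\emph{Uniform distribution and the Rosenthal property.}
Fix $r=3^i$. Given $b\ge0$, take $2^r$ integers, all at least $2^{(b+1)r}$, whose binary digits agree outside the positions $br,\ldots,br+r-1$. We call the set of $r2^{r-1}$ edges joining them a \emph{face}. Distinct faces have no edge in common.

Index the vertices of a face by the number $u'\in\{0,\ldots,2^r-1\}$ formed from their $r$ free digits. On the face we have $w(u,j)=w_0+w(u',j-br)$ for a constant $w_0$. So if $\zeta=e(x)$, and if $z$ is the vector with entries $z_{u'}=e(4^ux)$, then the sum of $e(\lambda x)$ over the values $\lambda$ of the edges of the face is $\zeta^{w_0}z^{\mathsf T}A_r(\zeta)z$. By Lemma~\ref{lemma:norm}, the corresponding average has absolute value at most
\begin{equation}\label{eqn:face}
  \frac{2^r\|A_r(\zeta)\|}{r2^{r-1}}\le2\Bigl(1-\frac{|1-e(x)|^2}{216}\Bigr)^i.
\end{equation}

Let $g_N(x)$ be the average of $e(\lambda x)$ over the first $N$ elements of $F$. By~\eqref{eqn:sizes}, these elements are the edges with top at most some $V$, together with $O(\log V)$ others. Put $L=V/\log V$. An edge $(u,j)$ with $2^{j+r}\le L$ and $L\le u\le V-L$ belongs to a face whose vertices are all at most $V$. The number of edges with top at most $V$ that fail these conditions is
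\[
  O\bigl(V(r+\log\log V)+L\log V\bigr)=o(V\log V)=o(N).
\]
So apart from $o(N)$ edges, the first $N$ elements of $F$ form a disjoint union of faces. Hence $|g_N(x)|$ is at most the right-hand side of~\eqref{eqn:face} plus an error that tends to $0$ uniformly in $x$. Since $i$ is arbitrary, $g_N\to0$ uniformly on compact subsets of $\TT\smallsetminus\{0\}$. Thus $F$ is uniformly distributed, and $(g_N)$ is a peaking sequence with $R_\eps=\{0\}$. By Proposition~\ref{prop:peak}, $F$ is not a Rosenthal set.
\end{proof}

\section{Polynomials that are not mixed}

We close by looking at the hypotheses of Theorem~\ref{theorem:main}. The powers cannot be given arbitrary signs. For example, $\{2^m-2^n+mn\}$ contains the squares, which do not form a $\Lambda(4)$-set~\cite{Rudin}.

The assumption that $P$ is mixed is not needed for the $\Lambda(p)$ property, but it cannot be dropped from the other conclusion. The next proposition shows that $\{2^m+2^n\}$ is a Rosenthal set, although $\{2^m+2^n+mn\}$ is not. It is a standard application of a theorem of Loomis, and we include it only for comparison.

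\begin{proposition}
If $P=0$ and $a_1,\ldots,a_s$ have a common prime factor $\ell$, then the set~\eqref{eqn:E} is a Rosenthal set.
\end{proposition}

\begin{proof}
Let $\Gamma=\ZZ[1/\ell]/\ZZ$, a dense subgroup of $\TT$. As a discrete group its dual is $\ZZ_\ell$. Since $a_i^n\to0$ in $\ZZ_\ell$, the closure $\overline E$ of $E$ in $\ZZ_\ell$ is a countable compact set of ordinary integers.

Let $f\in L^\infty_E$. Its Fej\'er means converge to it boundedly and almost everywhere. So for almost every $x$, the function $\gamma\mapsto f(x+\gamma)$ is bounded on $\Gamma$ and has spectrum in $\overline E$. Loomis~\cite{Loomis} proved that a bounded function on a discrete abelian group with countable spectrum is almost periodic. Our function is therefore a uniform limit of linear combinations of characters $\gamma\mapsto e(\lambda\gamma)$ with $\lambda\in\overline E\subset\ZZ$. In particular,
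\[
  \omega_\gamma(x)=\sup_{\gamma'\in\Gamma}\bigl|f(x+\gamma'+\gamma)-f(x+\gamma')\bigr|
\]
tends to $0$ as $\gamma\in\Gamma$ tends to $0$ in $\TT$. Each function $\omega_\gamma$ is invariant under $\Gamma$, so it equals a constant almost everywhere, and this constant bounds $\|f(\cdot+\gamma)-f\|_{L^\infty}$. Since $\Gamma$ is dense and translation is continuous in $L^1$, it follows that $\|f(\cdot+t)-f\|_{L^\infty}\to0$ as $t\to0$ in $\TT$. Hence the Fej\'er means of $f$ converge uniformly, and $f\in C_E$.
\end{proof}

\begin{remark}
We do not know whether the set~\eqref{eqn:E} is a Rosenthal set for all choices of $a_1,\ldots,a_s$ and all polynomials $P$ that are not mixed.
\end{remark}

\end{document}
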